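\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Hankel-total positivity from the exponential Riordan arrays $(g,f)$: the exact condition on $f$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu [SIAM J. Discrete Math. 35 (2021)] derived coefficientwise Hankel-total positivity of the row-generating polynomials of the exponential Riordan array $(e^{\lambda f},f)$ from a P\'olya frequency condition. He later extended this to all arrays $(g,f)$ in which $g$ and $f'$ generate Stieltjes moment sequences.

We show that the moment condition on $f$ is not necessary and find the exact one. Some array $(g,f)$ has coefficientwise Hankel-totally positive row-generating polynomials if and only if $f$ is a positive multiple of $t$ or its first six coefficients satisfy explicit inequalities. At each finite order $r\ge3$, the inequalities reduce to $f'(0),f''(0)>0$. For convergent $f$ one can then take $g=(1-\lambda t)^{-\alpha}$, and the array itself is also totally positive of order $r$.

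Finally, we apply the results to increasing trees, Bessel numbers of the second kind and idempotent numbers.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Exponential Riordan arrays and Sheffer polynomials}
Throughout,
$$f(t)=\sum_{n\ge1}f_n\frac{t^n}{n!},\qquad g(t)=\sum_{n\ge0}g_n\frac{t^n}{n!}$$
are real formal power series with $f_1\ne0$ and $g_0=1$, and $\bar f$ is the compositional inverse of $f$. The {\it exponential Riordan array} $(g,f)$ has entries $\frac{n!}{m!}[t^n]g(t)f(t)^m$. Its row-generating polynomials are the {\it Sheffer polynomials} $S_n=S_n(f,g;q)$, given by
\begin{equation}\label{egf}
\sum_{n\ge0}S_n(f,g;q)\frac{t^n}{n!}=g(t)e^{qf(t)}.
\end{equation}
The Bell, Lah and signless Laguerre polynomials are examples.

\subsection{Total positivity}
A real matrix is {\it TP$_r$} if its minors of order at most $r$ are nonnegative. A matrix over $\R[q]$ is {\it $q$-TP$_r$} if these minors have nonnegative coefficients, and similarly for several indeterminates. A power series is {\it PF$_r$} if the Toeplitz matrix of its coefficients is TP$_r$. We drop $r$ when all orders are meant. A sequence $(a_n)_{n\ge0}$ is {\it SM} (Stieltjes moment), resp.\ {\it $q$-SM}, if its Hankel matrix $[a_{i+j}]_{i,j\ge0}$ is TP, resp.\ $q$-TP.

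Zhu \cite[Theorems 1.2, 1.3 and 1.6]{Zhu21} proved two criteria. The array $(g,f)$ is TP$_r$ if $g$ and one of $f$, $1/\bar f'$ are PF$_r$. The matrix $[S_{i+j}(f,e^{\lambda f};q)]$ is $(\lambda,q)$-TP$_r$ if $1/\bar f'$ is PF$_r$. See P\'etr\'eolle and Sokal \cite{PS21} for the case $g=1$ over partially ordered rings, and \cite{CLW15,CW19,MMW} for ordinary Riordan arrays.

The closest earlier result is Zhu's recent cumulant lifting theorem \cite{Zhu26}. It says that the following are equivalent: $(f_{n+1})_{n\ge0}$ is SM; $(S_n(f,1;q))_{n\ge0}$ is $q$-SM; $(S_n(f,g;q))_{n\ge0}$ is $q$-SM for every SM sequence $(g_n)_{n\ge0}$. This settles the case $g=1$. It does not say what the $q$-SM property of a single array $(g,f)$ requires of $f$. We answer that question here.

\subsection{Extension of the criteria}
For $f_1,f_2>0$, define $v_1,v_2,\ldots$ by
\begin{equation}\label{v}
\frac{f''(t)}{f_2}=1+\sum_{i\ge1}v_i\left(\frac{f'(t)}{f_1}-1\right)^i.
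\end{equation}
This is the normalized variance function of $f$ in the sense of \cite{Mor82}. The number $v_i$ depends only on $f_1,\ldots,f_{i+2}$. For instance,
$$v_1=\frac{f_1f_3}{f_2^2},\qquad v_2=\frac{f_1^2(f_2f_4-f_3^2)}{2f_2^4}.$$
Put $\rho=\max\{0,(1-v_1)/2\}$ and
\begin{equation}\label{QE}
Q=v_2-3\rho^2,\qquad E=4v_4+(v_1+12\rho)v_3+19\rho^4-10\rho^2.
\end{equation}

\begin{thm}\label{main}
There is a series $g$ for which $(S_n(f,g;q))_{n\ge0}$ is $q$-SM if and only if $f_1>0$ and one of the following holds:
\begin{itemize}
\item[\rm(a)] $f(t)=f_1t$;
\item[\rm(b)] $f_2>0$ and $Q>0$;
\item[\rm(c)] $f_2>0$, $Q=0$ and $E\ge0$.
\end{itemize}
\end{thm}

In case (b) the coefficients $f_5,f_6,\ldots$ are arbitrary, and may all be negative. Since $S_n(f,ge^{\lambda f};q)=S_n(f,g;\lambda+q)$, each $g$ in the theorem yields a $(\lambda,q)$-SM sequence. By \cite[Lemmas 1.4 and 1.5]{Zhu21}, this sequence is $3$-$(\lambda,q)$-log-convex, and the associated triangular convolution preserves the SM property for $\lambda\ge0$.

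In case (b) we can also describe all suitable $g$. Call $(g,f)$ {\it strict} if every minor of $[S_{i+j}]$ is a nonzero polynomial whose coefficients, up to its degree, are all positive.

\begin{thm}\label{allg}
Let $f_1,f_2,Q>0$. There are finite thresholds $G_N=G_N(g_1,\ldots,g_{N-1})$, defined whenever $g_i>G_i$ for all $i<N$, such that
\begin{itemize}
\item[\rm(i)] $(g,f)$ is strict if and only if $g_N>G_N$ for all $N\ge1$;
\item[\rm(ii)] $(S_n(f,g;q))_{n\ge0}$ is $q$-SM if and only if $g$ is a coefficientwise limit of series as in {\rm(i)}.
\end{itemize}
\end{thm}

At finite order the conditions on $Q$ and $E$ disappear. Moreover, an explicit $g$ removes the P\'olya frequency hypothesis on $f$ from both criteria of \cite{Zhu21}.

\begin{thm}\label{finite}
Let $r\ge3$ be an integer.
\begin{itemize}
\item[\rm(i)] There is a series $g$ for which $[S_{i+j}(f,g;q)]$ is $q$-TP$_r$ if and only if $f_1>0$ and either $f(t)=f_1t$ or $f_2>0$.
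\item[\rm(ii)] Let $f$ converge near $0$, with $f_1,f_2>0$, and let $g(t)=(1-\lambda t)^{-\alpha}$. If $\lambda$ and $\alpha$ exceed a constant depending on $f$ and $r$, then $(g,f)$ is TP$_r$ and $[S_{i+j}(f,g;q)]$ is $q$-TP$_r$.
\end{itemize}
\end{thm}

The condition of Theorem \ref{main} remains sharp within the family $g=e^{\lambda f}$ of \cite{Zhu21}, when $\lambda$ is a fixed real number.

\begin{thm}\label{family}
\begin{itemize}
\item[\rm(i)] Let $f_1>0$ and let $f$ satisfy {\rm(b)} or {\rm(c)}. For every $N_0$ there are $\lambda>0$ and $\tilde f\equiv f\pmod{t^{N_0+1}}$ such that $(e^{\lambda\tilde f},\tilde f)$ is strict.
\item[\rm(ii)] For every $\lambda>0$ there is an entire function $f$ such that $(S_n(f,e^{\lambda f};q))_{n\ge0}$ is $q$-SM but $(f_{n+1})_{n\ge0}$ is not SM.
\end{itemize}
\end{thm}

Section 2 expands the Hankel minors in powers of $1/q$, uniformly in their size. Section 3 uses this expansion to prove Theorems \ref{main}, \ref{allg}, \ref{finite}(i) and \ref{family}(i). Section 4 proves the remaining two statements by means of positive kernels. Section 5 contains applications.

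\section{Expansion of the Hankel minors}

Write $\eps=1/q$ and $\gamma(t)=\log g(t)=\sum_{n\ge1}\gamma_nt^n/n!$.

\subsection{Formal moments and cumulants}
By {\it independent variables} $X_1,\ldots,X_k$ with cumulants $\kappa_n(X_a)$ we mean indeterminates together with the linear functional defined by
$$\av{e^{s_1X_1+\cdots+s_kX_k}}=\exp\sum_{a=1}^k\sum_{n\ge1}\kappa_n(X_a)\frac{s_a^n}{n!}.$$
No representing measure is assumed. If $X$ has cumulants $qf_n+\gamma_n$, then $\av{X^n}=S_n$.

For a set $I=\{i_1<\cdots<i_k\}$ of nonnegative integers, put
$$\|I\|=i_1+\cdots+i_k,\qquad D_I=\det[S_{i_a+b-1}]_{a,b=1}^k.$$
Let $\Delta(X)=\prod_{a<b}(X_b-X_a)$. The Schur polynomial $s_I=\det[X_b^{i_a}]/\Delta(X)$ has nonnegative coefficients. It is homogeneous of degree $\|I\|-\binom k2$ and has degree $i_k-k+1$ in each variable. Let every $X_a$ have cumulants $qf_n+\gamma_n$. Expanding the determinants gives Andr\'eief's identity
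\begin{equation}\label{andreief}
\det[S_{i+j}]_{i\in I,\,j\in J}=\frac1{k!}\av{\Delta^2s_Is_J},\qquad D_I=\frac1{k!}\av{\Delta^2s_I}.
\end{equation}
A product of Schur polynomials is a sum of Schur polynomials \cite[Section I.9]{Mac95}. Hence we have the following reduction.

\begin{lem}\label{reduce}
A minor of $[S_{i+j}]$ of order $k$, with rows $I$ and columns $J$, is a nonempty sum of determinants $D_K$ of order $k$ with $\|K\|=\|I\|+\|J\|-\binom k2$.
\end{lem}

We also need a standard bound on joint cumulants.

\begin{lem}\label{cum}
Let $\eta_1,\ldots,\eta_k$ be independent variables whose cumulants are power series in $\theta,\hbar$ without constant term. Suppose that $\kappa_n(\eta_a)$ is divisible by $\hbar^{n-1}$. Then $\av{\cdot}$ extends to power series in the $\eta_a$, and the joint cumulant of any $n$ such series is divisible by $\hbar^{n-1}$. It vanishes if the series split into two nonempty groups with no common variable.
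\end{lem}

\begin{proof}
A moment of degree $N$ has order at least $N/2$ in $\theta,\hbar$. This gives the extension and reduces the rest to monomials. By the Leonov--Shiryaev formula \cite{LS59}, the joint cumulant of $n$ monomials is $\sum_\pi\prod_{B\in\pi}\kappa(B)$, where $\pi$ runs over those partitions of the set of all their factors which connect the $n$ monomials. Connectivity forces $\sum_B(|B|-1)\ge n-1$. A block containing two different variables contributes $0$.
\end{proof}

Let $M(t)=g(t)e^{qf(t)}$, $F_i(t)=M^{(i)}(t)/M(t)$ and $w=f''/f'^2$. Note that $F_i(0)=S_i$.

\begin{lem}\label{phi}
We have $F_i=(qf')^ie^{\varphi(i)}$, where $\varphi(x)=\sum_{j\ge1}\eps^j\varphi_j(x)$ and $\varphi_j$ is a polynomial over $\R[[t]]$ of degree at most $j+1$. Moreover,
$$[x^2]\varphi_1=\frac w2,\qquad [x^3]\varphi_2=\frac16\left(\frac{f'''}{f'^3}-3w^2\right).$$
\end{lem}

\begin{proof}
Since $\sum_iF_is^i/i!=M(t+s)/M(t)$, we have $F_i=(qf')^i\av{(1+\eta)^i}$, where
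$$\kappa_1(\eta)=\frac{\eps\gamma'}{f'},\qquad \kappa_n(\eta)=\eps^{n-1}\frac{f^{(n)}+\eps\gamma^{(n)}}{f'^n}\quad(n\ge2).$$
So $\varphi(x)=\sum_n\kappa_n(\log(1+\eta))x^n/n!$, and Lemma \ref{cum} with $\hbar=\eps$ gives the degree bound. The second cumulant of $\log(1+\eta)$ is $\kappa_2(\eta)+O(\eps^2)$, and the third is $\kappa_3(\eta)-3\kappa_2(\eta)^2+O(\eps^3)$.
\end{proof}

\subsection{The logarithm of a minor}
For $a,b>0$, replacing $(g(t),f(t))$ by $(g(bt),af(bt))$ replaces $S_n(q)$ by $b^nS_n(aq)$ and does not change the $v_i$. Thus, when $f_1,f_2>0$, we may assume that
\begin{equation}\label{norm}
f_1=f_2=1.
\end{equation}
We do so in this subsection. Let $W_I(t)$ be the Wronskian of $F_{i_1},\ldots,F_{i_k}$. It equals $M^{-k}\det[M^{(i_a+b-1)}]$, so $W_I(0)=D_I$.

\begin{prop}\label{structure}
There are symmetric polynomials $U_{m,j}$ in $m$ variables over $\R[[t]]$, of degree at most $j+2-m$, such that for all $k$ and $I$,
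\begin{equation}\label{expansion}
W_I=\Delta(I)\,(qf')^{\|I\|}\left(\frac{f''}{f'}\right)^{\binom k2}\exp\sum_{j\ge1}\eps^j\ell_j(I),
\end{equation}
where
\begin{equation}\label{ell}
\ell_j(I)=\sum_{m=1}^{j+2}\ \sum_{B\subseteq I,\ |B|=m}U_{m,j}(B).
\end{equation}
\end{prop}

\begin{proof}
Use $u=\log f'(t)$ as a formal coordinate, so that $du/dt=f''/f'$. By Lemma \ref{phi} and the chain rule for Wronskians, \eqref{expansion} holds with the exponential replaced by $R_k(i_1,\ldots,i_k)$, where
$$R_k(x)=\Delta(x)^{-1}\det\left[(x_a+\partial_u)^{b-1}e^{\varphi(x_a)}\right]_{a,b=1}^k.$$
Here $R_k=1+O(\eps)$, and each coefficient in $\eps$ is a symmetric polynomial in $x$.

Take independent variables $\xi_a$ with cumulants $\partial_u^n\varphi(x_a)$. Then $(x_a+\partial_u)^ne^{\varphi(x_a)}=e^{\varphi(x_a)}\av{(x_a+\xi_a)^n}$. Substitute $x_a=y_a/\hbar$, $\eps=\theta\hbar$ and $\eta_a=\hbar\xi_a$. By Lemma \ref{phi}, $\kappa_n(\eta_a)$ is divisible by $\theta\hbar^{n-1}$. The Vandermonde formula gives
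$$R_k=e^{\sum_a\varphi(x_a)}\Big\langle\exp\sum_{a<b}V_{ab}\Big\rangle,\qquad V_{ab}=\log\left(1+\frac{\eta_b-\eta_a}{y_b-y_a}\right).$$
Consequently,
$$\log R_k=\sum_a\varphi(x_a)+\sum_{n\ge1}\frac1{n!}\sum_{e_1,\ldots,e_n}\kappa(V_{e_1},\ldots,V_{e_n}),$$
where the $e_i$ are edges of the complete graph on $\{1,\ldots,k\}$.

Put $U_1=\varphi$. For $|B|\ge2$, let $U_{|B|}(x_B)$ collect the terms whose edges cover exactly the vertex set $B$. By Lemma \ref{cum}, only connected graphs contribute, and these have $n\ge|B|-1$. Hence $U_m=O(\hbar^{m-2})$, which also holds for $m=1$. M\"obius inversion of $\log R_k=\sum_BU_{|B|}(x_B)$ shows that $U_m=\sum_j\eps^jU_{m,j}(x)$ with symmetric polynomials $U_{m,j}$. Finally, $\hbar^jU_{m,j}(y/\hbar)=O(\hbar^{m-2})$ means that $\deg U_{m,j}\le j+2-m$.
\end{proof}

For $I=\{n,\ldots,n+k-1\}$, the sum \eqref{ell} is a polynomial $\ell_j(n,k)$ of total degree at most $j+2$, divisible by $k$. Let $T_j(n,k)$ be its homogeneous part of degree $j+2$.

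\begin{prop}\label{top}
At $t=0$ we have
$$T_1(n,k)=\frac12kn^2+\frac{v_1-1}2k^2n+\frac{v_2}6k^3.$$
In particular $T_1(\rho,1)=Q/6$. If $Q=0$, then $T_2(\rho,1)=E/24$.
\end{prop}

\begin{proof}
Write $W_{n,k}$ for $W_{\{n,\ldots,n+k-1\}}$. Jacobi's identity for Wronskians gives the Toda relation
$$W_{n,k}W_{n+1,k}'-W_{n,k}'W_{n+1,k}=W_{n,k+1}W_{n+1,k-1}.$$
With $L=\sum_j\eps^j\ell_j$ and \eqref{expansion}, this becomes
\begin{multline*}
L(n,k+1)+L(n+1,k-1)-L(n,k)-L(n+1,k)\\
=\log\left(1+\frac{\partial_u\big(L(n+1,k)-L(n,k)\big)}k\right).
\end{multline*}
Denote $\partial_u$ by a dot. The terms of highest degree at orders $\eps$ and $\eps^2$ give
$$(\partial_k^2-\partial_n\partial_k)T_1=\frac{\partial_n\dot T_1}k,\qquad
(\partial_k^2-\partial_n\partial_k)T_2=\frac{\partial_n\dot T_2}k-\frac12\Big(\frac{\partial_n\dot T_1}k\Big)^2.$$
For $T_1=\sum_{i=1}^3A_ik^in^{3-i}$ and $T_2=\sum_{i=1}^4B_ik^in^{4-i}$, these equations read
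\begin{gather*}
A_2=A_1+\dot A_1,\qquad 6A_3=2A_2+\dot A_2,\qquad 2B_2=3B_1+3\dot B_1-2\dot A_1^2,\\
6B_3=4B_2+2\dot B_2-2\dot A_1\dot A_2,\qquad 12B_4=3B_3+\dot B_3-\tfrac12\dot A_2^2.
\end{gather*}
Only $m=1$ in \eqref{ell} contributes to $A_1$ and $B_1$, so these are the two coefficients in Lemma \ref{phi}. Put $w_i=\partial_u^iw$. Since $f'''/f'^3=w(w_1+2w)$, we find
\begin{gather*}
A_1=\frac w2,\quad A_2=\frac{w+w_1}2,\quad A_3=\frac{2w+3w_1+w_2}{12},\quad B_1=\frac{w(w_1-w)}6,\\
B_2=\frac{w(w_2-w_1-w)}4,\quad B_3=\frac{w(w_3+w_2-4w_1-2w)-2w_1^2}{12}.
\end{gather*}
By \eqref{v}, $w=e^{-2u}\big(1+\sum_iv_i(e^u-1)^i\big)$. So at $u=0$ we have $w=1$ and
\begin{gather*}
w_1=v_1-2,\qquad w_2=2v_2-3v_1+4,\qquad w_3=6v_3-6v_2+7v_1-8,\\
w_4=24v_4-12v_3+14v_2-15v_1+16.
\end{gather*}
This gives $T_1$, and also
\begin{multline*}
24\,T_2(x,1)=4(v_1-3)x^3+6(2v_2-4v_1+5)x^2\\
+4\big(3v_3-2v_2-(v_1-1)(v_1-3)\big)x+4v_4+v_1v_3-v_2^2.
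\end{multline*}
Either $\rho=0$ or $v_1=1-2\rho$. In both cases, setting $x=\rho$ and $v_2=3\rho^2$ yields $E$.
\end{proof}

\section{Total positivity of the Hankel matrix}

From now on $\varphi$ and $\ell_j$ are evaluated at $t=0$. Under \eqref{norm}, Proposition \ref{structure} gives
\begin{equation}\label{dj}
D_I=\sum_{j\ge0}d_j(I)q^{\|I\|-j},\qquad \sum_{j\ge0}d_j(I)\eps^j=\Delta(I)\exp\sum_{j\ge1}\ell_j(I)\eps^j.
\end{equation}
In particular $d_0(I)=\Delta(I)>0$.

\subsection{Necessary conditions}

\begin{lem}\label{nec3}
If $[S_{i+j}]$ is $q$-TP$_3$, then $f_1>0$, and either $f=f_1t$ or $f_2>0$.
\end{lem}

\begin{proof}
From $S_1=\gamma_1+qf_1$ and $S_0S_2-S_1^2=\gamma_2+qf_2$ we get $f_1>0$ and $f_2\ge0$. Suppose, after scaling, that $f=t+f_pt^p/p!+\cdots$ with $p\ge3$ and $f_p\ne0$. We have
$$e^{\varphi(n)}=q^{-n}S_n=\sum_{j\ge0}\eps^j\,n(n-1)\cdots(n-j+1)\,[t^j]\,g\cdot(f/t)^{n-j}.$$
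Hence $\deg\varphi_j\le j$ for $j<p-1$, and $\varphi_{p-1}$ has leading term $f_pn^p/p!$. Mark the terms of $\varphi$ that are multiples of some $n^{j+1}\eps^j$ by a nonzero real number. They all have $j\ge p-1$.

Put $y(n)=e^{\varphi(n+1)-2\varphi(n)+\varphi(n-1)}-1$ and $y_\pm=y(n\pm1)$. The Desnanot--Jacobi identity gives
\begin{equation}\label{three}
q^{-4n}S_n\det[S_{n+a+b}]_{a,b=-1}^1=e^{4\varphi(n)}\big((y_-y_+-y^2)+(2y+y^2)y_-y_+\big).
\end{equation}
Expand the right side into products of terms of $\varphi$, and call $\deg P-j$ the {\it excess} of $P(n)\eps^j$. A contribution to $y$ that uses $s$ marked terms has excess at most $s-2$. The quadratic form $y_-y_+-y^2$ lowers the degree in $n$ by at least two more, and the other summand in the bracket is at least cubic in $y$. So a contribution to \eqref{three} that uses $s$ marked terms has excess at most $s-6$.

At order $\eps^{2p-2}$ we have $s\le2$. Equality requires two copies of $f_pn^p\eps^{p-1}/p!$ and no other term, and then the contribution comes from $y_-y_+-y^2$. Hence the coefficient of $\eps^{2p-2}$ is a polynomial in $n$ with leading term
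$$-(p-2)\left(\frac{f_p}{(p-2)!}\right)^2n^{2p-6}.$$
It is negative for large $n$, a contradiction.
\end{proof}

\begin{lem}\label{necinf}
Assume \eqref{norm}. If $(S_n)_{n\ge0}$ is $q$-SM, then $Q\ge0$, and $E\ge0$ if $Q=0$.
\end{lem}

\begin{proof}
Take $I=\{n,\ldots,n+k-1\}$ with $n=\lfloor\rho k\rfloor$, and let $k\to\infty$. By Proposition \ref{top}, $0\le\ell_1=Qk^3/6+O(k^2)$. So $Q\ge0$.

If $Q=0$, pass to a subsequence along which $\ell_1/k^2$ has a finite limit $c$. We have $\ell_2/k^4\to E/24$, and $\ell_j=O(k^{j+2})=o(k^{2j})$ for $j\ge3$. Therefore
$$0\le\frac{d_j(I)}{\Delta(I)k^{2j}}\longrightarrow[x^j]\,e^{cx+Ex^2/24}$$
for every $j$. Thus $e^{cx+Ex^2/24}\ge1$ for all $x\ge0$, and $E\ge0$.
\end{proof}

\subsection{Sufficient conditions}
We assume \eqref{norm} in the next two lemmas. They allow us to choose $g_1,g_2,\ldots$ in turn, with only finitely many coefficients to correct at each step.

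\begin{lem}\label{key}
There is a constant $C_1$, depending only on $f$, with the following property. Fix $j\ge1$ and a series $g$ with $\gamma_1\ge0$. Then $d_j(I)>0$ for all but finitely many $I$ in each of these cases:
\begin{itemize}
\item[\rm(i)] $I$ ranges over the sets with at most $r$ elements;
\item[\rm(ii)] $Q>0$;
\item[\rm(iii)] $Q=0$, $E\ge0$ and $\gamma_2\ge2C_1+2$.
\end{itemize}
\end{lem}

\begin{proof}
The numbers $n_a=i_a-a+1$ are nonnegative and nondecreasing. Let $n$ be their mean, and put
$$\Omega=\sum_a(n_a-\rho k)^2=\sum_a(n_a-n)^2+k(n-\rho k)^2,\qquad \Lambda=\Omega+k^2.$$
Only finitely many $I$ have $\Lambda$ below a given bound, so we let $\Lambda\to\infty$. Both $k$ and $i_k$ are $O(\sqrt\Lambda)$.

By \eqref{ell} and Lemma \ref{phi}, $\ell_1(I)-\frac12\sum i_a^2$ is a polynomial in $k$ and $\|I\|$. Since $\sum_a(n_a-n)a\ge0$ by Chebyshev's sum inequality, we get
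$$\ell_1(I)\ge\ell_1(n,k)+\tfrac12\sum_a(n_a-n)^2.$$
Since $(v_1-1)/2\ge-\rho$, Proposition \ref{top} gives
$$T_1(n,k)\ge\tfrac12k(n-\rho k)^2+\tfrac16Qk^3.$$

Undoing \eqref{norm}, the leading coefficient of $D_I$ is $\Delta(I)f_1^{nk}f_2^{\binom k2}$. Passing from $(1,f)$ to $(g,f)$ replaces each $f_i$ by $f_i+\eps\gamma_i$, and so adds $\gamma_1nk+\gamma_2\binom k2$ to $\ell_1$. For $g=1$, the difference $\ell_1(n,k)-T_1(n,k)$ is a linear combination of $nk$, $k^2$ and $k$. Also $nk\le\rho k^2+\sqrt{k\Omega}$, and $C\sqrt{k\Omega}\le\Omega/4+C^2k$ for any $C$. Together these give
\begin{equation}\label{l1}
\ell_1(I)\ge\frac\Omega4+\frac Q6k^3+\gamma_2\binom k2-C_1k^2,
\end{equation}
where $C_1\ge0$ depends only on the polynomial $\ell_1(n,k)$ for $g=1$. In all three cases it follows that $\ell_1\ge\Lambda/4-O(1)$. In cases (i) and (ii) it also follows that $k^2=o(\ell_1)$.

By \eqref{ell}, $\ell_m(I)=O(\Lambda^{(m+2)/2})=o(\ell_1^m)$ for $m\ge3$. For $\ell_2$, compare the point $(i_a)_a$ with the point $(\rho k+a-1)_a$. On the segment between them, the partial derivatives of the polynomial \eqref{ell} are $O(\Lambda)$. Moreover $\sum_a|n_a-\rho k|\le\sqrt{k\Omega}\le\Lambda^{3/4}$. Hence
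$$\ell_2(I)=\ell_2(\rho k,k)+O(\Lambda^{7/4})=T_2(\rho,1)k^4+o(\ell_1^2).$$
So $\ell_2/\ell_1^2\to0$ in cases (i) and (ii). In case (iii) this ratio is bounded and has nonnegative lower limit. By \eqref{dj},
$$\frac{d_j(I)}{\Delta(I)\ell_1^j}=\sum_{a+2b=j}\frac{(\ell_2/\ell_1^2)^b}{a!\,b!}+o(1)\ge\frac1{j!}-o(1).$$
This proves the lemma.
\end{proof}

For $j\ge1$ put
$$N(I,j)=\min\{j,k-1\}+\min\{j,i_k\}.$$
If $1\le j\le\|I\|$, we call this number the {\it level} of $d_j(I)$.

\begin{lem}\label{level}
A coefficient $d_j(I)$ of level $N$ is a polynomial in $g_1,\ldots,g_N$ that is affine in $g_N$. If $j\le i_k$, its slope in $g_N$ is a positive constant. If $j>i_k$, its slope is $d_{j-i_k}(I\setminus\{i_k\})$, which has level less than $N$.
\end{lem}

\begin{proof}
Let $j>i_k$, so that $N=i_k+k-1$. The largest index in $D_I$ is $N$, and it occurs only in the last corner. Since $S_n-g_n$ involves only $g_1,\ldots,g_{n-1}$, we have $\partial D_I/\partial g_N=D_{I\setminus\{i_k\}}$, and the assertions follow.

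Now let $j\le i_k$. For any $m\ge1$ we have $\partial S_n/\partial g_m=\binom nmS_{n-m}(f,1;q)$. By \eqref{andreief},
\begin{equation}\label{der}
\frac{\partial D_I}{\partial g_m}=\frac{\av{\partial_1^m(\Delta^2s_I)}}{(k-1)!\,m!},
\end{equation}
where $\partial_1=\partial/\partial X_1$ and $X_1$ now has cumulants $qf_n$. Write $X_a=q+\sqrt q\,Y_a$. As $q\to\infty$, the moments of $Y$ tend to those of a standard Gaussian vector.

The polynomial $\partial_1^l\Delta^2$ is homogeneous and translation invariant, and it vanishes for $l>2k-2$. So the Leibniz term $\partial_1^l\Delta^2\cdot\partial_1^{m-l}s_I$ contributes $O(q^{\|I\|-m+l/2})$. With $l=\min\{m,2k-2\}$, we obtain
$$\frac{\partial D_I}{\partial g_m}=(b_m+o(1))\,q^{\|I\|-m+l/2}.$$
Here $b_m$ is a positive multiple of $\mathbb E[\partial_1^l\Delta^2]\cdot(\partial_1^{m-l}s_I)(1,\ldots,1)$, and $\mathbb E$ is Gaussian expectation.

The number $m-l/2$ increases strictly with $m$ and equals $j$ for $m=N$. Thus $d_j(I)$ does not involve $g_m$ for $m>N$, and its slope in $g_N$ is $b_N$. For $m=N$ we have $l=2e$ with $e=\min\{j,k-1\}$. As $N-l\le i_k-k+1$, the second factor of $b_N$ is positive. The derivatives of $\Delta$ are homogeneous harmonic polynomials, and those of different degrees are orthogonal under $\mathbb E$. Hence the first factor is $\binom{2e}e\mathbb E[(\partial_1^e\Delta)^2]>0$.
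\end{proof}

\textbf{Proof of Theorem \ref{main} and Theorem \ref{finite}(i):}
Necessity follows from Lemmas \ref{nec3} and \ref{necinf}. If $f=f_1t$, take $g=1$. Otherwise assume \eqref{norm}. For Theorem \ref{finite}(i), consider only sets $I$ with at most $r$ elements. By Lemma \ref{reduce}, it suffices to make the coefficients of every level positive.

The coefficients of level $1$ are $d_1(\{i\})=\binom i2+ig_1$ with $i\ge1$. They are all positive exactly when $g_1>0$.

Let $N\ge2$, and suppose that $g_1,\ldots,g_{N-1}$ make all coefficients of smaller level positive. By Lemma \ref{level}, each coefficient of level $N$ is a strictly increasing affine function of $g_N$. Those with $j>i_k$ are finite in number, since $i_k\le N$. The others have $j\le N$.

Choose a real number $x$. In case (c) with $N=2$, choose it so that $x-g_1^2\ge2C_1+2$. Apply Lemma \ref{key} to the series with $g_N=x$ and all later coefficients zero. It shows that all but finitely many coefficients of level $N$ are positive at $g_N=x$. Hence all are positive for every sufficiently large $g_N\ge x$. Later choices do not affect them, which completes the induction. \qed

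\medskip
\textbf{Proof of Theorem \ref{allg}:}
Let $G_1=0$. For $N\ge2$, the number $x$ above is now arbitrary. So only finitely many of the affine functions of level $N$ have their zero above any given number. Let $G_N$ be the largest zero. Then (i) follows from Lemma \ref{reduce}.

The $q$-SM property passes to coefficientwise limits. Conversely, if $(S_n)_{n\ge0}$ is $q$-SM and $\lambda>0$, then all coefficients of $D_I(q+\lambda)$ are positive, because $d_0(I)>0$. So $(ge^{\lambda f},f)$ is strict. Letting $\lambda\to0$ proves (ii). \qed

\medskip
\textbf{Proof of Theorem \ref{family}(i):}
Assume \eqref{norm} and $N_0\ge6$, so that $Q$ and $E$ remain fixed. Take $g=e^{\lambda f}$ and regard $f_3,f_4,\ldots$ as the unknowns. Now $\partial S_n/\partial f_m=(\lambda+q)\binom nmS_{n-m}$. So \eqref{der} holds for $\partial D_I/\partial f_m$ with an extra factor $\lambda+q$, all $X_a$ having cumulants $(\lambda+q)f_n$.

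Give $d_j(I)$ the new level $N=N(I,j+1)$. The proof of Lemma \ref{level} shows that it involves no unknown $f_m$ with $m>N$. For $N\ge3$, its slope in $f_N$ is a positive constant if $j<i_k$. If $j\ge i_k$, the slope is
$$\lambda d_{j-i_k}(I')+d_{j-i_k+1}(I'),\qquad I'=I\setminus\{i_k\},\quad D_\emptyset=1,$$
which is positive once all coefficients of smaller level are positive. Since $N(I,2)\le4$, the constant $C_1$ in \eqref{l1} depends only on $f_3$ and $f_4$.

Start from the given $f$ and $\lambda=2C_1+2$, noting that $\gamma_1=\gamma_2=\lambda$. By Lemma \ref{key}, $d_0(I),\ldots,d_{N_0}(I)$ are positive for all but finitely many $I$. Increasing $\lambda$ shifts $q$ and preserves this positivity. A large enough $\lambda$ also makes all coefficients of $D_I$ positive for the exceptional sets and for the sets with $i_k\le N_0$. Fix such a $\lambda$. Then all coefficients of new level at most $N_0$ are positive.

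For $N>N_0$, choose $\tilde f_N$ successively, as $g_N$ was chosen above. At each step Lemma \ref{key} applies to the current series and leaves only finitely many affine functions, all with positive slope, to be made positive. \qed

\section{Positive kernels and total positivity}

\subsection{A criterion for the Hankel matrix}
The {\it $r$-section} of a symmetric real series $K(s,u)$ is the matrix of its coefficients of $s^iu^j$ with $0\le i,j<r$. Call $K$ {\it $r$-positive} if this matrix is positive semidefinite. Rescaling $s$ and $u$ by a common factor changes the $r$-section by a congruence. So does multiplying $K$ by $a(s)a(u)$ with $a(0)\ne0$. Multiplication by $su$ preserves $r$-positivity.

The next criterion is an algebraic form of the sum-of-squares argument behind the lifting theorem of \cite{Zhu26}. Put
$$\Phi=f(t+s+u)-f(s)-f(u),\qquad K_{n,m}(s,u)=[t^n]\,g(t+s+u)\Phi^m.$$

\begin{prop}\label{kernel}
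If all $K_{n,m}$ with $n,m\ge0$ are $r$-positive, then $[S_{i+j}]$ is $q$-TP$_r$.
\end{prop}

\begin{proof}
Define monic polynomials $P_i(X)$ by $e^{sX-qf(s)}=\sum_iP_i(X)s^i/i!$. If $X$ has moments $S_n$, then
$$\sum_{i,j}\av{X^nP_iP_j}\frac{s^iu^j}{i!\,j!}=e^{-qf(s)-qf(u)}M^{(n)}(s+u)=n!\sum_mK_{n,m}\frac{q^m}{m!}.$$
So for $k\le r$, each coefficient in $q$ of $H_n=[\av{X^nP_iP_j}]_{0\le i,j<k}$ is positive semidefinite. Since $\Delta(X)=\det[P_{b-1}(X_a)]$, we have
$$\av{X_1^{n_1}\cdots X_k^{n_k}\Delta^2}=\mathbf z^{\mathsf T}(H_{n_1}\otimes\cdots\otimes H_{n_k})\mathbf z,$$
where $\mathbf z$ is the alternating tensor with entries $0,\pm1$. This polynomial in $q$ has nonnegative coefficients. Now expand $s_Is_J$ into monomials in \eqref{andreief}.
\end{proof}

The following construction is modelled on L\'evy's polynomials with a negative coefficient whose exponentials have none \cite{Levy37}. For indefinite kernels with positive powers, see also \cite{DV}.

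\medskip
\textbf{Proof of Theorem \ref{family}(ii):}
For small $\delta>0$, let
$$P(z)=z+z^2-\delta z^3+z^4+z^5,\qquad f(t)=P(e^t)-P(1).$$
The functional $x^n\mapsto f_{n+1}$ is negative on $\big((x-1)(x-2)(x-4)(x-5)\big)^2$. So $(f_{n+1})_{n\ge0}$ is not SM.

Put $x=e^s$, $y=e^u$, $\tau=e^t-1$, $Z=(1+\tau)xy$ and
$$\phi_a=(x^a-1)(y^a-1)+((1+\tau)^a-1)x^ay^a.$$
Then $\Phi=\Phi_0-\delta\phi_3$, where $\Phi_0=\phi_1+\phi_2+\phi_4+\phi_5$. Let $\mathcal C$ consist of the finite sums of terms $\tau^jp(x)p(y)$ with $p\in\R[x]$. It is closed under sums and products. For $A,B\in\mathcal C$, write $A\prec B$ if $cB-A\in\mathcal C$ for some $c>0$. By the Cauchy--Schwarz inequality, this holds if for each $j$ the polynomials attached to $\tau^j$ in $A$ lie in the span of those attached to $\tau^j$ in $B$. This test gives
\begin{equation}\label{dom}
\phi_3\prec\phi_1+Z\phi_2,\qquad Z\phi_3\prec\phi_1+\phi_4,\qquad(\Phi_0+\phi_3)^2\prec\Phi_0^2.
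\end{equation}
For the first two relations, use $x^3-1=(x-1)+x(x^2-1)$ and $x(x^3-1)=(x^4-1)-(x-1)$. For the third, let $a,b$ range over $\{1,2,4,5\}$ and work in degree at most $10$. For $j=0$, the polynomials $(x^a-1)(x^b-1)$ span all multiples of $(x-1)^2$. For $j=1$, the polynomials $x^a(x^b-1)$ span all multiples of $x(x-1)$. For $j\ge2$, the polynomials $x^{a+b}$ with $a+b\ge j$ span all multiples of $x^j$. These spaces also contain all polynomials that arise when $a$ or $b$ is $3$.

The third relation implies $(\Phi_0+\phi_3)^3\prec\Phi_0^3$. So $\Phi^2,\Phi^3\in\mathcal C$ for small $\delta$, and hence $\Phi^m\in\mathcal C$ for all $m\ne1$.

Let $p$ be one of $P^2$, $P^3$ and $1+\lambda P+\lambda^2P^2/4$. At $\delta=0$, all its coefficients between the lowest and the highest are positive. By the first two relations in \eqref{dom} and continuity, $p(Z)$ and $p(Z)\Phi$ lie in $\mathcal C$ for small $\delta$. Now $e^{\lambda P}$ is a convergent sum of positive multiples of nonempty products of these three polynomials. Therefore $e^{\lambda P(Z)}\Phi^m$ is a locally uniform limit of elements of $\mathcal C$ for every $m$. Since $\tau$ has nonnegative coefficients in $t$, Proposition \ref{kernel} applies to $g=e^{\lambda f}$ for every $r$. \qed

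\subsection{Total positivity of finite order}
We use the following form of Fekete's criterion.

\begin{lem}[{\cite[Theorem 2.5]{Mao26}}]\label{fekete}
A lower triangular matrix is TP$_r$ if, for all $k\le r$ and $m,d\ge0$, its minor with rows $m+d,\ldots,m+d+k-1$ and columns $m,\ldots,m+k-1$ is positive.
\end{lem}

\textbf{Proof of Theorem \ref{finite}(ii):}
The proof uses the saddle-point method, as in \cite{Hay56}. After scaling, $g=(1-t)^{-\alpha}$ and $f=t+\delta t^2+O(\delta^2|t|^3)$ on $|t|\le3$, where $\delta=f_2/(2f_1\lambda)$ in terms of the original coefficients.

Suppose that the assertion fails. By Lemma \ref{fekete} and Proposition \ref{kernel}, there is a sequence of data $(\delta,\alpha,m,d)$ with $\delta\to0$ and $\alpha\to\infty$ along which one of the following holds:
\begin{itemize}
\item[(A)] $d\ge0$, and the minor of $[\,[t^i]gf^j\,]_{i,j}$ described in Lemma \ref{fekete}, of a fixed order $k\le r$, is not positive;
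\item[(B)] $m+d\ge0$, and $K_{m+d,m}$ is not $r$-positive.
\end{itemize}
The series $\kappa=f(s+u)-f(s)-f(u)$ is divisible by $su$. So $K_{m+d,m}$ is divisible by $(su)^{-d}$ if $d<0$, and thus $d>-r$ in (B). Passing to a subsequence, either $d$ is constant or $d\to\infty$.

\smallskip
{\it The saddle point.} Put $h=f/t$, $G=(1-t)^{-\alpha}h^m$ and $d_*=\max\{d,1\}$. Choose $x\in(0,1)$ with $xG'(x)/G(x)=d_*$, and put $\mu=m\delta x$ and $b=(x\partial_x)^2\log G(x)$. Since $\log h=\delta t+O(\delta^2|t|^2)$ on $|t|\le2$,
\begin{equation}\label{saddle}
d_*=\frac{\alpha x}{1-x}+(1+o(1))\mu,\qquad b=\frac{\alpha x}{(1-x)^2}+(1+o(1))\mu.
\end{equation}
If $d$ is constant, then $x\to0$, $\mu$ is bounded, and
\begin{equation}\label{poisson}
G(xz)\to e^{d_*z}\quad\text{uniformly on }|z|\le1.
\end{equation}

If $d\to\infty$, then $b\to\infty$. Also $b(1-x)^2\to\infty$, because it is at least $b/4$ for $x\le1/2$ and at least $\alpha/2$ otherwise. The third derivative of $\log G(xe^{i\theta})$ in $\theta$ is $O(b/(1-x))=o(b^{3/2})$. With $\theta=y/\sqrt b$, it follows that
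\begin{equation}\label{gauss}
e^{-id\theta}G(xe^{i\theta})/G(x)\to e^{-y^2/2}.
\end{equation}
For $|\theta|\le\pi$ and an absolute constant $c>0$, we eventually have
\begin{equation}\label{tail}
\frac{|G(xe^{i\theta})|}{G(x)}\le\Big(1+\frac{cx\theta^2}{(1-x)^2}\Big)^{-\alpha/2}e^{-2c\mu\theta^2}\le\Big(1+\frac{cy^2}\alpha\Big)^{-\alpha/2}e^{-c\mu\theta^2}.
\end{equation}
Here the first inequality uses $1-\cos j\theta\le j^2(1-\cos\theta)$ in the series of $\log h$. The factor $(1+cy^2/\alpha)^{-\alpha/2}$ decreases in $\alpha$. So \eqref{gauss} may be integrated against any fixed polynomial in $y$.

\smallskip
{\it Case} (A). With $t_a=xe^{i\theta_a}$, Andr\'eief's identity expresses the minor as
$$\frac1{k!}\int_{[-\pi,\pi]^k}\prod_{a<a'}(t_{a'}^{-1}-t_a^{-1})(f(t_{a'})-f(t_a))\prod_aG(t_a)t_a^{-d}\frac{d\theta_a}{2\pi}.$$
The factor indexed by $a<a'$ is $|e^{i\theta_{a'}}-e^{i\theta_a}|^2(1+O(\delta))$. If $d\to\infty$, a positive multiple of the minor tends to $\int_{\R^k}\Delta(y)^2e^{-|y|^2/2}dy>0$. If $d$ is constant, \eqref{poisson} shows that a positive multiple tends to
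$$\det\Big[\frac1{(d+i-j)!}\Big]_{i,j=1}^k=\prod_{i=0}^{k-1}\frac{i!}{(d+i)!}>0.$$
Both contradict (A).

\smallskip
{\it Case} (B). Write $w=s+u$ and $f(w+(1-w)t)-f(w)=(1-w)tH(t,w)$. Replacing $t$ by $(1-w)t$ gives
\begin{equation}\label{K}
K_{m+d,m}=(1-w)^{-\alpha-d}\,[t^d]\,(1-t)^{-\alpha}\Big(H+\frac\kappa{(1-w)t}\Big)^m.
\end{equation}
For $|t|\le2$ and $|s|,|u|\le1/8$, we have $\kappa=2\delta su(1+O(\delta))$ and $H=1+\delta(t+(2-t)w)+O(\delta^2)$. Since $H(t,0)=h(t)$,
$$\log(H/h)=\chi(t)w+O(\delta^2|w|^2),\qquad\chi(t)=\delta(2-t)+O(\delta^2).$$

Put $\sigma^2=\alpha+d+2m\delta/x$. Then $\sigma\to\infty$ and eventually $\sigma^2\ge2\mu$. By \eqref{saddle} and $d_*\ge1$, the number $x\sigma^2$ is bounded away from $0$. Thus $\zeta=2\delta/(x\sigma^2)\to0$. Along a subsequence, $m\zeta\to\beta\in[0,1]$ and $(\alpha+d)/\sigma^2\to1-\beta$.

Replace $s,u$ by $s/\sigma,u/\sigma$, so that now $w=(s+u)/\sigma$. Uniformly for $|s|,|u|\le1$ and $t=xe^{i\theta}$,
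\begin{align}
(1-w)^{-\alpha-d}&=e^{(\alpha+d)w}\exp\big(\tfrac12(1-\beta)(s+u)^2+o(1)\big),\label{e1}\\
(H/h)^m&=e^{m\chi(x)w}\exp\big(-(1+o(1))\mu(e^{i\theta}-1)w+o(1)\big),\label{e2}\\
\frac\kappa{(1-w)tH}&=(1+o(1))\,\zeta su\,e^{-i\theta}.\label{e3}
\end{align}
Remove from \eqref{K} the factor $e^{(\alpha+d+m\chi(x))w}$, which has the form $a(s)a(u)$. Call the result $\widetilde K$.

Suppose that $d\to\infty$. Since $\mu^2/(\sigma^2b)\le1/2+o(1)$, we may assume that $\mu/(\sigma\sqrt b)\to\nu$ with $\nu^2\le1/2$. The last factor in \eqref{e2} is $O(e^{3\sqrt\mu|\theta|})$, so its product with the factor $e^{-c\mu\theta^2}$ in \eqref{tail} is bounded. By Cauchy's formula and dominated convergence, a positive multiple of $\widetilde K$ tends boundedly on $|s|,|u|\le1$ to
$$e^{(1-\beta)(s+u)^2/2+\beta su}\int_\R e^{-y^2/2-i\nu y(s+u)}\frac{dy}{\sqrt{2\pi}}=a(s)a(u)e^{(1-\nu^2)su},$$
where $a(s)=e^{(1-\beta-\nu^2)s^2/2}$. The Taylor coefficients converge as well. The limit has a positive definite $r$-section, which contradicts (B).

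Suppose that $d$ is constant, and put $l=\max\{0,-d\}\le m$. Expand the $m$th power in \eqref{K} binomially. Only the terms containing $\kappa^j$ with $j\ge l$ contribute, and each Taylor coefficient in $s,u$ involves boundedly many $j$. We have $\mu/\sigma\to0$ and $\zeta^{j-l}\binom mj/\binom ml\to\beta^{j-l}\,l!/j!$. By \eqref{poisson} and \eqref{e1}--\eqref{e3}, a positive multiple of $\widetilde K/(su)^l$ tends coefficientwise to
$$e^{(1-\beta)(s+u)^2/2}\sum_{j\ge l}\frac{d_*^{\,d+j}}{j!\,(d+j)!}(\beta su)^{j-l}.$$
Up to a factor $a(s)a(u)$, this is a series in $su$ with all coefficients positive, for every $\beta\in[0,1]$. Its $r$-section is therefore positive definite, which again contradicts (B). \qed

\section{Applications}

\subsection{Increasing unary-binary trees}
Let $f'=1+f+af^2$ and $f(0)=0$. Then $f_n$ counts plane increasing trees on $n$ vertices with outdegrees at most $2$, each vertex of outdegree $2$ having weight $a$. For $a=1/2$ one obtains the Euler zigzag numbers.

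Here $1/\bar f'=1+t+at^2$ is PF exactly for $0\le a\le1/4$. For $a>1/4$, the function $f'$ has a pole on the negative axis, so $(f_{n+1})_{n\ge0}$ is not SM and the lifting theorem does not apply either.

\begin{prop}
For real $a$, there is a series $g$ for which $(S_n(f,g;q))_{n\ge0}$ is $q$-SM if and only if $0\le a<1$.
\end{prop}

\begin{proof}
With $x=f'-1$ we have $f''=(1+x)\sqrt{1+4ax}$. So $v_1=1+2a$ and $v_2=2a(1-a)$. Hence $Q>0$ for $0<a<1$, and $Q<0$ for $a\notin[0,1]$. For $a=0$ we have $Q=E=0$. For $a=1$ we have $(v_1,v_2,v_3,v_4)=(3,0,2,-6)$, so $Q=0$ and $E=-18$. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Bessel numbers of the second kind and idempotent numbers}
The generalized Bessel triangle of the second kind and the idempotent triangle in \cite[Section 4]{Zhu21} are the arrays $(1,at+bt^2+ct^3)$ and $(1,te^t)$. Their series $f$ separate finite from infinite order.

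\begin{prop}
Let $f=te^t$, or let $f=at+bt^2+ct^3$ with $a,b>0$ and $c\in\R$.
\begin{itemize}
\item[\rm(i)] For every $r$ there is a rational PF function $g$ such that $(g,f)$ is TP$_r$ and $[S_{i+j}(f,g;q)]$ is $q$-TP$_r$.
\item[\rm(ii)] There is no series $g$ for which $(S_n(f,g;q))_{n\ge0}$ is $q$-SM.
\end{itemize}
\end{prop}

\begin{proof}
For (i), take an integer $\alpha$ in Theorem \ref{finite}(ii). For (ii), we check that $Q<0$. If $f=te^t$, then $v_2=-1/32$. For the polynomial, $f_4=0$ gives $v_2=-v_1^2/2$, and $\rho=1/2$ when $v_1=0$.
\end{proof}

\subsection{Polynomials of higher degree}
The polynomial $f=t+t^2/2+t^3/6+t^4/12$ has $Q=1/2$. So it admits a series $g$ as in Theorem \ref{main}, and so does every polynomial with these first four terms. Such a $g$ must diverge.

\begin{prop}
If $f$ is a polynomial of degree at least $2$ and $(S_n(f,g;q))_{n\ge0}$ is $q$-SM, then $g$ has radius of convergence $0$.
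\end{prop}

\begin{proof}
Otherwise, for each $q\ge0$, the function $ge^{qf}$ is the moment generating function of a probability measure on $[0,\infty)$. So $g$ extends analytically to $\operatorname{Re}t<0$, and $|g|e^{q\operatorname{Re}f}\le1$ there. Letting $q\to\infty$ gives $\operatorname{Re}f\le0$ on this half-plane. This is impossible for a polynomial of degree at least $2$.
\end{proof}

Thus formal series cannot be avoided in Theorem \ref{main}. We do not know a characterization of the series $f$ that admit one convergent $g$ for all orders.

\end{document}
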